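\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}

\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Weighted fractional Poincar\'e--Sobolev inequalities]{An elementary proof of the weighted fractional Poincar\'e--Sobolev inequality with the BBM factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional Poincar\'e--Sobolev inequality, Muckenhoupt weight, dyadic averages.}
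\subjclass[2020]{Primary: 46E35. Secondary: 42B25.}

\begin{abstract}
We give a short proof, from first principles, of the fractional Poincar\'e--Sobolev inequalities with $A_1$ weights due to Hurri-Syrj\"anen, Mart\'inez-Perales, P\'erez and V\"ah\"akangas. The Bourgain--Brezis--Mironescu factor $(1-\delta)^{1/p}$ is not imported from the unweighted theory: it comes from summing a geometric series. One argument covers all $0<\delta<1$ and $1\le p<n/\delta$, and it gives smaller constants than the original proof.
\end{abstract}

\maketitle

\section{Introduction: background and motivation}

Let $0<\delta<1$ and $1\le p<\infty$. Given a cube $Q\subset\R^n$ with sides parallel to the axes, write $\ell(Q)$ for its side length and $u_Q=\fint_Q u\,dx$ for the mean of $u$ over $Q$. The fractional Poincar\'e inequality of Bourgain, Brezis and Mironescu \cite{BBM2} reads
\begin{equation}\label{e.BBM}
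\fint_Q|u-u_Q|\,dx\le c_n\,(1-\delta)^{\frac1p}\,\ell(Q)^\delta
\left(\fint_Q\int_Q\frac{|u(x)-u(y)|^p}{|x-y|^{n+\delta p}}\,dy\,dx\right)^{\frac1p}.
\end{equation}
Here and below $c_n$ depends only on the dimension. The delicate point is the factor $(1-\delta)^{1/p}$, which makes the inequality turn into the first order one as $\delta\to1$; see \cite{BBM1}. When $\delta p<n$, the left-hand side can be raised to the Sobolev exponent $p^*_\delta$ given by
\begin{equation}\label{e.exponent}
\frac1p-\frac1{p^*_\delta}=\frac\delta n,
\end{equation}
see \cite{BBM2,MS}.

Hurri-Syrj\"anen, Mart\'inez-Perales, P\'erez and V\"ah\"akangas showed that the factor survives in the presence of an $A_1$ weight. Their result is a fractional counterpart of the inequality of Fabes, Kenig and Serapioni \cite{FKS}.

\begin{lettertheorem}[{\cite[Theorems 2.1 and 2.3]{HMPV}}]\label{t.A}
Let $0<\delta<1$, $1\le p<\frac n\delta$ and $w\in A_1$. For every cube $Q$ and every $u\in L^1_\loc(\R^n)$,
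\begin{align*}
\inf_{c\in\R}&\left(\frac1{w(Q)}\int_Q|u-c|^q\,w\,dx\right)^{\frac1q}\\
&\le c_n\,p^*_\delta\,(1-\delta)^{\frac1p}\,[w]_{A_1}^{\gamma}\,\ell(Q)^\delta
\left(\frac1{w(Q)}\int_Q\int_Q\frac{|u(x)-u(y)|^p}{|x-y|^{n+\delta p}}\,dy\,w(x)\,dx\right)^{\frac1p}
\end{align*}
in each of the following cases:
\begin{itemize}
\item[a)] $\frac1p-\frac1q=\frac\delta n\,\frac1{1+\log[w]_{A_1}}$ and $\gamma=1+\frac1p$;
\item[b)] $q=p^*_\delta$ and $\gamma=1+\frac1p+\frac\delta n$.
\end{itemize}
\end{lettertheorem}

The proof in \cite{HMPV} takes \eqref{e.BBM} as given. It then applies two self-improvement theorems, from \cite{CP} and from \cite{PR,LLO}, and a weak-to-strong principle as in \cite{DIV}.

Several other approaches are now available. Myyryl\"ainen, P\'erez and Weigt \cite{MPW} derived \eqref{e.BBM} from a new isoperimetric inequality, and reached $A_p$ weights by self-improvement. Claros, P\'erez and Zheng \cite{CPZ} refined the self-improvement step. Better powers of the weight constant were found by Claros \cite{C}, through weighted bounds for Riesz potentials, and by Lorist and Wagenaar \cite{LW}, who treat the critical exponent by sparse domination. These papers contain much more than Theorem \ref{t.A}. As proofs of that theorem, each combines an inequality of the type \eqref{e.BBM} with a substantial piece of weighted theory.

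The purpose of this note is to prove Theorem \ref{t.A} without assuming either ingredient. We need only the Lebesgue differentiation theorem, a linear change of variables, and the inequalities of Jensen, Minkowski and Young. There are no stopping times or covering lemmas, no bounds for operators, and no separate cases according to the size of $\delta$, $p$ or $[w]_{A_1}$. The results are stated in Section \ref{s.main}, and the whole proof is in Section \ref{s.proof}.

\section{Statement of the main results}\label{s.main}

It is just as easy to work with an arbitrary weight $w$, provided that its local dyadic maximal function $M^d_Qw$, defined in Section \ref{s.prelim}, appears on the right.

\begin{theorem}\label{t.main}
Let $0<\delta<1$, $1\le p<\frac n\delta$ and $q=p^*_\delta$. For every weight $w$, every cube $Q$ and every $u\in L^1(Q)$,
\begin{equation}\label{e.main}
\begin{split}
&\left(\frac1{w(Q)}\int_Q|u-u_Q|^q\,w\,dx\right)^{\frac1q}\\
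&\qquad\le c_n\,q^{1-\frac1p}\,(1-\delta)^{\frac1p}\,\ell(Q)^\delta
\left(\frac1{w(Q)}\int_Q\int_Q\frac{|u(x)-u(y)|^p}{|x-y|^{n+\delta p}}\,dy\,M^d_Qw(x)\,dx\right)^{\frac1p}.
\end{split}
\end{equation}
\end{theorem}

Both parts of Theorem \ref{t.A} are contained in the following consequence.

\begin{corollary}\label{c.A1}
Let $0<\delta<1$, $1\le p<\frac n\delta$, $1\le q\le p^*_\delta$ and $w\in A_1$. For every cube $Q$ and every $u\in L^1(Q)$,
\begin{align*}
&\left(\frac1{w(Q)}\int_Q|u-u_Q|^q\,w\,dx\right)^{\frac1q}\\
&\qquad\le c_n\,(p^*_\delta)^{1-\frac1p}\,(1-\delta)^{\frac1p}\,[w]_{A_1}^{\frac1p}\,\ell(Q)^\delta
\left(\frac1{w(Q)}\int_Q\int_Q\frac{|u(x)-u(y)|^p}{|x-y|^{n+\delta p}}\,dy\,w(x)\,dx\right)^{\frac1p}.
\end{align*}
\end{corollary}

\begin{remark}
The power $\frac1p$ of $[w]_{A_1}$ is the one that is sharp for the first order inequality \cite{C}. The power $1-\frac1p$ of $p^*_\delta$ matches the unweighted estimate of Maz'ya and Shaposhnikova \cite{MS} as $\delta p\to n$. We claim no priority for either exponent; our point is the proof. The Hardy type and isoperimetric results of \cite{HMPV} are not considered here.
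\end{remark}

The proof has two parts, each built on known ideas. The first, Lemma \ref{l.pseudo}, estimates the distance from a function to its dyadic averages. It compares different scales by cutting segments into equal pieces, as in \cite{BBM1,B,P}, and it uses the standard dyadic telescoping sum, which also drives the subcritical estimates of \cite{LW}. A single-scale estimate, for sets, underlies \cite{MPW} as well.

The second part passes to the Sobolev exponent by Maz'ya's truncation \cite{M}, whose fractional form is in \cite{DIV}. That an approximation estimate of this kind implies a Sobolev inequality is a theme of \cite{BCLS}. Cutting at values of the decreasing rearrangement is a device of Tartar \cite{T}.

Two choices keep the argument short. We telescope down to a fixed scale \emph{before} averaging over scales, so that nothing is lost as $\delta\to0$. We also add to the weight its own mean. It then dominates a multiple of Lebesgue measure, and no $A_\infty$ property is needed.

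\section{Preliminaries}\label{s.prelim}

A weight is a locally integrable function $w$ that is positive almost everywhere, and $w(E)=\int_Ew\,dx$. It belongs to $A_1$ if there is a constant $C$ such that, for every cube $R$, we have $w_R\le Cw$ almost everywhere in $R$. The least such $C$ is $[w]_{A_1}\ge1$.

Fix a cube $Q$. For $k\ge0$, let $\cD_k$ be the partition of $Q$ into $2^{kn}$ congruent cubes, and set
\[
E_kf=\sum_{R\in\cD_k}f_R\,\chi_R,\qquad M^d_Qw=\sup_{k\ge0}E_kw.
\]
The Lebesgue differentiation theorem gives $w\le M^d_Qw$ almost everywhere in $Q$. If $w\in A_1$, then by definition
\begin{equation}\label{e.A1}
M^d_Qw\le[w]_{A_1}\,w\qquad\text{almost everywhere in }Q.
\end{equation}

We will use Young's inequality for non-negative sequences: if $1\le p,q,r<\infty$ and $1+\frac1q=\frac1p+\frac1r$, then
\begin{equation}\label{e.Young}
\Big\|\Big(\sum_{j=0}^ka_j\,b_{k-j}\Big)_{k\ge0}\Big\|_{\ell^q}\le\|a\|_{\ell^p}\,\|b\|_{\ell^r}.
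\end{equation}

\section{Dyadic averages and proofs of the main results}\label{s.proof}

Inequality \eqref{e.main} is invariant under translations and dilations, so from now on $Q=[0,1)^n$. Norms and level sets are taken in $Q$. We abbreviate
\[
\cE_w(f)=(1-\delta)\int_Q\int_Q\frac{|f(x)-f(y)|^p}{|x-y|^{n+\delta p}}\,dy\,M^d_Qw(x)\,dx.
\]

\subsection{Approximation by dyadic averages}

\begin{lemma}\label{l.chain}
Let $R$ be a cube, $f$ a measurable function on $R$, $1\le p<\infty$, and $N\ge1$ an integer. Then
\[
\iint_{R\times R}|f(x)-f(y)|^p\,dy\,dx\le N^{n+p}\iint_{\substack{R\times R\\|x-y|\le\diam(R)/N}}|f(x)-f(y)|^p\,dy\,dx.
\]
\end{lemma}

\begin{proof}
For $x,y\in R$ put $z_m=x+\frac mN(y-x)$, $0\le m\le N$. By Jensen's inequality,
\[
|f(x)-f(y)|^p\le N^{p-1}\sum_{m=0}^{N-1}|f(z_m)-f(z_{m+1})|^p.
\]
The linear map $(x,y)\mapsto(z_m,z_{m+1})$ has determinant $N^{-n}$. Since $R$ is convex, it sends $R\times R$ into the domain of integration on the right-hand side of the claim. Integrate, and change variables in each of the $N$ terms.
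\end{proof}

\begin{lemma}\label{l.pseudo}
Let $0<\delta<1$ and $1\le p<\infty$. For every weight $w$, every $f\in L^1(Q)$ and every $k\ge0$,
\[
\|f-E_kf\|_{L^p(w)}\le C_n\,2^{-k\delta}\,\cE_w(f)^{\frac1p},\qquad\text{where } C_n=2^{n+3}n^{\frac{n+1}2}.
\]
\end{lemma}

\begin{proof}
Fix $j\ge k$ and consider the energy at the single scale $2^{-j}$,
\[
G_j=2^{jn}\iint_{\substack{Q\times Q\\|x-y|\le\sqrt n\,2^{-j}}}|f(x)-f(y)|^p\,M^d_Qw(x)\,dy\,dx.
\]
Jensen's inequality on each cube of $\cD_j$, together with $w\le M^d_Qw$, gives
\begin{equation}\label{e.fine}
\|f-E_jf\|_{L^p(w)}^p\le G_j.
\end{equation}
Now let $k\le i<j$ and $R\in\cD_i$. If $R'\in\cD_{i+1}$ is contained in $R$, then Jensen's inequality and Lemma \ref{l.chain} with $N=2^{j-i}$ give
\[
|f_{R'}-f_R|^p\le\frac{2^n}{|R|^2}\iint_{R\times R}|f(x)-f(y)|^p\,dy\,dx
\le\frac{2^{n+(j-i)p+jn}}{|R|}\iint_{\substack{R\times R\\|x-y|\le\sqrt n\,2^{-j}}}|f(x)-f(y)|^p\,dy\,dx.
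\]
Multiply by $w(R')$ and sum over $R'$ and $R$. Since $w(R)/|R|\le M^d_Qw$ on $R$, we get
\begin{equation}\label{e.coarse}
\|E_{i+1}f-E_if\|_{L^p(w)}^p\le2^{n+(j-i)p}\,G_j.
\end{equation}
As $f-E_kf=(f-E_jf)+\sum_{i=k}^{j-1}(E_{i+1}f-E_if)$, estimates \eqref{e.fine} and \eqref{e.coarse} yield
\begin{equation}\label{e.onescale}
\|f-E_kf\|_{L^p(w)}\le2^n\,(1+2+\dots+2^{j-k})\,G_j^{\frac1p}\le2^{n+1}\,2^{j-k}\,G_j^{\frac1p}.
\end{equation}

The left-hand side does not depend on $j$. Raise \eqref{e.onescale} to the power $p$, multiply by $2^{-(j-k)(1-\delta)p}$ and sum over $j\ge k$:
\begin{align*}
\frac{\|f-E_kf\|^p_{L^p(w)}}{1-2^{-(1-\delta)p}}
&\le2^{(n+1)p}\,2^{-k\delta p}\sum_{j\ge0}2^{j\delta p}\,G_j\\
&\le2^{(n+1)p}\,2^{-k\delta p}\cdot2\,n^{\frac{n+\delta p}2}\int_Q\int_Q\frac{|f(x)-f(y)|^p}{|x-y|^{n+\delta p}}\,dy\,M^d_Qw(x)\,dx.
\end{align*}
In the last step we used that the sum of $2^{j(n+\delta p)}$ over those $j\ge 0$ with $2^j\le\sqrt n/|x-y|$ is at most twice its largest term. Finally, $1-2^{-(1-\delta)p}\le(1-\delta)p\le(1-\delta)2^p$, and the lemma follows on taking $p$-th roots.
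\end{proof}

\begin{remark}
For $k=0$ and $w=1$, Lemma \ref{l.pseudo} contains \eqref{e.BBM}. For $k=0$ and general $w$ it gives the Fefferman--Stein type estimate \cite[Theorem 2.9 b)]{HMPV}, without the restriction $\delta>\frac12$.
\end{remark}

\subsection{Proof of Theorem \ref{t.main}}

We may assume that $w(Q)=1$. The claim then becomes
\[
\|u-u_Q\|_{L^q(w)}\le c_n\,q^{1-\frac1p}\,\cE_w(u)^{\frac1p}.
\]
Let $\sigma=w+1$. Then $\sigma(Q)=2$, and $|E|\le\sigma(E)$ for every measurable set $E$. Since $M^d_Qw\ge w_Q=1$, we also have $M^d_Q\sigma\le2M^d_Qw$, and so $\cE_\sigma(u)\le2\,\cE_w(u)$.

Put $v=|u-u_Q|$ and $\lambda_0=0$. For $k\ge1$, let $\lambda_k=\inf\{\lambda\ge0:\sigma(\{v>\lambda\})\le2^{-kn}\}$. These numbers are finite and non-decreasing, and
\begin{equation}\label{e.levels}
\sigma(\{v>\lambda_k\})\le2^{-kn}\le\sigma(\{v\ge\lambda_k\}),\qquad k\ge1.
\end{equation}
For $k\ge0$ define
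\[
d_k=\lambda_{k+1}-\lambda_k,\qquad a_k=2^{-kn/q}\,d_k,\qquad v_k=\min\{(v-\lambda_k)_+,\,d_k\}.
\]
The number $|v_k(x)-v_k(y)|$ is the length of the part of $[\lambda_k,\lambda_{k+1}]$ lying between $v(x)$ and $v(y)$. Hence $\sum_k|v_k(x)-v_k(y)|\le|u(x)-u(y)|$, and since $p\ge1$,
\begin{equation}\label{e.trunc}
\sum_{k\ge0}\cE_\sigma(v_k)\le\cE_\sigma(u).
\end{equation}

We first bound the sequence $a=(a_k)_{k\ge0}$ in $\ell^p$. Let $k\ge1$. Since $0\le v_k\le d_k\,\chi_{\{v>\lambda_k\}}$, we have everywhere in $Q$
\[
E_{k-1}v_k\le2^{(k-1)n}\,d_k\,|\{v>\lambda_k\}|\le2^{-n}d_k\le\frac{d_k}2.
\]
On the other hand, $v_k=d_k$ on the set $\{v\ge\lambda_{k+1}\}$, whose $\sigma$-measure is at least $2^{-(k+1)n}$. Lemma \ref{l.pseudo} for the weight $\sigma$ therefore gives
\[
\frac{d_k}2\,2^{-(k+1)n/p}\le\|v_k-E_{k-1}v_k\|_{L^p(\sigma)}\le C_n\,2^{-(k-1)\delta}\,\cE_\sigma(v_k)^{\frac1p}.
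\]
Because $\frac np-\delta=\frac nq$, this implies $a_k\le2^{n+2}C_n\,\cE_\sigma(v_k)^{1/p}$. For $k=0$, \eqref{e.levels} and the same lemma give
\[
a_0=\lambda_1\le2^{n/p}\,\|u-E_0u\|_{L^p(\sigma)}\le2^nC_n\,\cE_\sigma(u)^{\frac1p}.
\]
Summing $p$-th powers and using \eqref{e.trunc}, we obtain
\begin{equation}\label{e.a}
\|a\|_{\ell^p}\le2^{n+4}C_n\,\cE_w(u)^{\frac1p}.
\end{equation}

It remains to recover $v$ from $a$. By \eqref{e.levels}, the sets $\{\lambda_k<v\le\lambda_{k+1}\}$, $k\ge0$, cover $\{v>0\}$ up to a null set, and the $k$-th one has $\sigma$-measure at most $2\cdot2^{-kn}$. Since $w\le\sigma$ and $\lambda_{k+1}=d_0+\dots+d_k$,
\[
\int_Qv^q\,w\,dx\le2\sum_{k\ge0}2^{-kn}\lambda_{k+1}^q=2\sum_{k\ge0}\Big(\sum_{j=0}^ka_j\,2^{-(k-j)n/q}\Big)^q.
\]
Apply \eqref{e.Young} with $b_m=2^{-mn/q}$ and $\frac1r=1-\frac1p+\frac1q=1-\frac\delta n\in(0,1)$. As $1-2^{-t}\ge t/2$ for $0\le t\le1$, and $q^{1/q}\le2$,
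\[
\|b\|_{\ell^r}\le\big(1-2^{-1/q}\big)^{-\frac1r}\le(2q)^{1-\frac1p+\frac1q}\le4\,q^{1-\frac1p}.
\]
Thus $\|v\|_{L^q(w)}\le8\,q^{1-\frac1p}\,\|a\|_{\ell^p}$. Together with \eqref{e.a}, this proves the theorem with $c_n=2^{n+7}C_n$. \qed

\subsection{Proofs of Corollary \ref{c.A1} and Theorem \ref{t.A}}

For $q=p^*_\delta$, the corollary follows by inserting \eqref{e.A1} into \eqref{e.main}. Smaller values of $q$ follow from Jensen's inequality for the probability measure $w\,dx/w(Q)$ on $Q$.

In both cases of Theorem \ref{t.A} we have $p<q\le p^*_\delta$ and $[w]_{A_1}^{1/p}\le[w]_{A_1}^\gamma$, because $[w]_{A_1}\ge1$. Moreover, $(p^*_\delta)^{1-1/p}\le p^*_\delta$. So Theorem \ref{t.A} follows from the corollary by taking $c=u_Q$. \qed

\begin{thebibliography}{BBM2}

\bibitem[BCLS]{BCLS} D. Bakry, T. Coulhon, M. Ledoux and L. Saloff-Coste, \emph{Sobolev inequalities in disguise}, Indiana Univ. Math. J. \textbf{44} (1995), 1033--1074.

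\bibitem[BBM1]{BBM1} J. Bourgain, H. Brezis and P. Mironescu, \emph{Another look at Sobolev spaces}, in: Optimal Control and Partial Differential Equations, IOS Press, Amsterdam, 2001, 439--455.

\bibitem[BBM2]{BBM2} J. Bourgain, H. Brezis and P. Mironescu, \emph{Limiting embedding theorems for $W^{s,p}$ when $s\uparrow1$ and applications}, J. Anal. Math. \textbf{87} (2002), 77--101.

\bibitem[B]{B} H. Brezis, \emph{How to recognize constant functions. Connections with Sobolev spaces}, Russian Math. Surveys \textbf{57} (2002), 693--708.

\bibitem[CP]{CP} J. Canto and C. P\'erez, \emph{Extensions of the John--Nirenberg theorem and applications}, Proc. Amer. Math. Soc. \textbf{149} (2021), 1507--1525.

\bibitem[C]{C} A. Claros, \emph{Degenerate Poincar\'e--Sobolev inequalities via fractional integration}, J. Funct. Anal. (2025).

\bibitem[CPZ]{CPZ} A. Claros, C. P\'erez and L. Zheng, \emph{From generalized Poincar\'e to Poincar\'e--Sobolev inequalities via self-improving methods}, arXiv:2606.08556.

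\bibitem[DIV]{DIV} B. Dyda, L. Ihnatsyeva and A. V. V\"ah\"akangas, \emph{On improved fractional Sobolev--Poincar\'e inequalities}, Ark. Mat. \textbf{54} (2016), 437--454.

\bibitem[FKS]{FKS} E. B. Fabes, C. E. Kenig and R. P. Serapioni, \emph{The local regularity of solutions of degenerate elliptic equations}, Comm. Partial Differential Equations \textbf{7} (1982), 77--116.

\bibitem[HMPV]{HMPV} R. Hurri-Syrj\"anen, J. C. Mart\'inez-Perales, C. P\'erez and A. V. V\"ah\"akangas, \emph{On the BBM-phenomenon in fractional Poincar\'e--Sobolev inequalities with weights}, Int. Math. Res. Not. IMRN (2023); arXiv:2201.11712.

\bibitem[LLO]{LLO} A. K. Lerner, E. Lorist and S. Ombrosi, \emph{Operator-free sparse domination}, Forum Math. Sigma \textbf{10} (2022), e15.

\bibitem[LW]{LW} E. Lorist and C. Wagenaar, \emph{The two-weight fractional Poincar\'e--Sobolev sandwich}, arXiv:2604.08416.

\bibitem[M]{M} V. Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, Heidelberg, 2011.

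\bibitem[MS]{MS} V. Maz'ya and T. Shaposhnikova, \emph{On the Bourgain, Brezis, and Mironescu theorem concerning limiting embeddings of fractional Sobolev spaces}, J. Funct. Anal. \textbf{195} (2002), 230--238.

\bibitem[MPW]{MPW} K. Myyryl\"ainen, C. P\'erez and J. Weigt, \emph{Weighted fractional Poincar\'e inequalities via isoperimetric inequalities}, Calc. Var. Partial Differential Equations \textbf{63} (2024); arXiv:2304.02681.

\bibitem[PR]{PR} C. P\'erez and E. Rela, \emph{Degenerate Poincar\'e--Sobolev inequalities}, Trans. Amer. Math. Soc. \textbf{372} (2019), 6087--6133.

\bibitem[P]{P} A. C. Ponce, \emph{An estimate in the spirit of Poincar\'e's inequality}, J. Eur. Math. Soc. \textbf{6} (2004), 1--15.

\bibitem[T]{T} L. Tartar, \emph{Imbedding theorems of Sobolev spaces into Lorentz spaces}, Boll. Unione Mat. Ital. Sez. B (8) \textbf{1} (1998), 479--500.

\end{thebibliography}

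\end{document}
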